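# ASYMPTOTIC MINIMAXITY OF SELF-CALIBRATED THRESHOLDING FOR SPARSE DATA WITH UNKNOWN NOISE

Claude

*Autonomous unpublished manuscript*

We estimate a sparse vector $\theta$ from $X_i=\theta_i+Z_i$, $i=1,\dots,n$, when neither the sparsity nor the distribution of the noise is known. False discovery rate (FDR) thresholding attains the exact asymptotic minimax risk for Gaussian and for exponential data, but it must be given the noise distribution far into the tail.

We show that this information is unnecessary. One explicit thresholding rule, computed from the data alone, attains up to a factor $1+o(1)$ the minimax risk of a statistician who knows both the noise law and the sparsity. It does so simultaneously for all log-concave noise laws with unbounded tails, all $\ell^r$ losses, and sparse $\ell^0$, $\ell^p$ and weak $\ell^p$ balls. The risk bound persists under dependence.

We also determine how far this extends. Over a class of noise laws with tail index $\alpha$, ignorance of the noise is free if and only if $\alpha=\infty$. It costs a finite factor of at least $\alpha/(\alpha-r)$ when $r<\alpha<\infty$, and an unbounded factor when $\alpha\le r$.

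**1. Introduction.** Consider $n$ observations

$$X_i=\theta_i+Z_i,\qquad i=1,\dots,n, \tag{1.1}$$

where few of the $\theta_i$ are large and the $Z_i$ have a common law $F$ with a unimodal density. We treat two problems together. In the *two-sided* problem $\theta\in\mathbb R^n$, and we write $\langle x\rangle=|x|$. In the *one-sided* problem all $\theta_i\ge0$, and $\langle x\rangle=\max(x,0)$. In both, $\bar F(t)=P\{\langle Z\rangle>t\}$. Three cases motivate the study.

- *Gaussian data.* Abramovich, Benjamini, Donoho and Johnstone [2] showed that thresholding by the Benjamini–Hochberg rule [6] adapts to unknown sparsity with the exact minimax constant.
- *Exponential data.* Donoho and Jin [9] reached the same conclusion for exponential observations. On the log scale, theirs is the one-sided problem with noise density $\exp(z-e^z)$. They expected the phenomenon to extend to many other noise laws, to other losses and to dependent data.
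- *Data with an unknown null.* In large-scale studies the theoretical noise distribution is often wrong [11]. FDR thresholding is fragile here. If a Gaussian variance is understated by any fixed factor, it keeps a positive fraction of pure noise, and its risk at $\theta=0$ has order $n$.

The third case appears to block a general theory. The best threshold is an extreme quantile of $F$, and the observations near that quantile are the ones contaminated by signal. We show that the minimax risk can be attained nevertheless.

1.1. *Minimax estimation with known noise.* Measure the scale of $F$ by the number $m=m(F)$ with $P\{|Z|\le m\}=2/3$. For a nonincreasing $\omega:[1,\infty)\to(0,\infty)$, let $\mathcal F(\omega)$ consist of the laws with a unimodal density such that, for both signs,

$$P\{\pm Z>mx(1+\omega(x))\}\le\tfrac13P\{\pm Z>mx\},\qquad x\ge1. \tag{1.2}$$

The *tail index* of the class is

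$$\alpha=\frac{\log 3}{\log(1+\omega(\infty))}\in(0,\infty].$$

Every log-concave law belongs to the class with $\omega(x)=2/x$; see Section 2.1. No centering or symmetry is required. Call $F$ *rapidly varying* if $P\{\pm Z>\xi s\}=o(P\{\pm Z>s\})$ as $s\to\infty$ for each $\xi>1$. Such a law lies in some class with $\alpha=\infty$. Finite $\alpha$ admits polynomial tails.

Fix $r>0$ and use the loss $\|\hat\theta-\theta\|_r^r=\sum_i|\hat\theta_i-\theta_i|^r$. The parameter set $\Theta_n$ is closed under permuting coordinates, shrinking them toward zero and, in the two-sided problem, changing their signs. The noise law $F_n$ may depend on $n$. Our benchmark is

$$R_n^*=\inf_d\sup_{\theta\in\Theta_n}\mathcal E\|d(X)-\theta\|_r^r,\qquad Z_i\ \text{i.i.d.}\sim F_n,$$

where $d$ may depend on $F_n$, $\Theta_n$ and $r$. Put

$$H_n(t)=\sup_{\theta\in\Theta_n}\sum_i(|\theta_i|\wedge t)^r.$$

We call the sequence $(F_n,\Theta_n)$ *sparse* if there are $\tau_n>0$ with

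$$k_n:=n\bar F_n(\tau_n)=H_n(\tau_n)/\tau_n^r\ge1,\qquad H_n(m(F_n))=o(H_n(\tau_n)). \tag{1.3}$$

Thus $k_n$ is the effective number of signals, and entries of the size of the noise matter little.

For a fixed $F$ with $\bar F>0$ everywhere, the following sequences are sparse (Section 2.3):

- the $\ell^0$ balls $\{\|\theta\|_0\le k_n\}$ with $1\le k_n=o(n)$;
- the $\ell^p$ balls $\{n^{-1}\sum|\theta_i|^p\le\eta_n^p\}$ and the weak $\ell^p$ balls $\{|\theta|_{(j)}\le\eta_n(n/j)^{1/p}\text{ for all }j\}$, where $0<p<r$, $\eta_n\to0$ and $n^{1/p}\eta_n\ge\bar F^{-1}(1/n)$.

THEOREM 1.1. *Let $(F_n,\Theta_n)$ be sparse, with $F_n\in\mathcal F(\omega)$. If $\alpha=\infty$, then $R_n^*\sim k_n\tau_n^r$. If $\alpha>r$, then $R_n^*/(k_n\tau_n^r)$ eventually lies between two positive constants depending only on $\omega$ and $r$.*

For a fixed rapidly varying $F$ and $\ell^p$ balls with $k_n\to\infty$, this reads $R_n^*\sim n\eta_n^p\tau_n^{r-p}$. It is the formula of [10] for Gaussian noise. It is the formula of [9] for exponential data, where $\tau_n\sim\log\log(1/\eta_n)$.

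1.2. *Self-calibrated thresholding.* Let $\hat\sigma$ be the $\lceil n/4\rceil$th largest of the $|X_i|$, and let $N(s)=\#\{i:\langle X_i\rangle>s\}$. Climb the levels $s_j=j^2\hat\sigma$, and stop at the first step that fails to cut the count by more than half:

$$\hat\jmath=\min\{j\ge1:N(s_{j+1})\ge\tfrac12N(s_j)\},\qquad \hat t=s_{\hat\jmath+1},\qquad \hat\theta_i=X_i1\{\langle X_i\rangle>\hat t\}. \tag{1.4}$$

The rule involves neither $F_n$, $\Theta_n$ nor $r$. We judge an estimator $d$ by the ratio

$$\Pi_n(d)=\sup_{\theta\in\Theta_n}\mathcal E\|d(X)-\theta\|_r^r\big/R_n^*.$$

For dependent noise, let $L_n\ge1$ satisfy $\operatorname{Var}\#\{i:Z_i\in A\}\le L_n\,nP\{Z\in A\}$ for all half-lines $A$. Pairwise independence allows $L_n=1$. The following is our main result.

THEOREM 1.2. *Let $\hat\theta$ be the estimator (1.4), and let $r>0$.*

1. *If $(F_n,\Theta_n)$ is sparse, each $F_n$ is log-concave and the $Z_i$ are independent, then*
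$$\lim_{n\to\infty}\Pi_n(\hat\theta)=1.$$
2. *If independence is replaced by $L_n\log n=o(k_n)$, then $\limsup_n\Pi_n(\hat\theta)\le1$.*
3. *Let $(Z_i)$ be any stationary ergodic sequence with a log-concave marginal and $\bar F>0$. For the $\ell^p$ balls of radius $\eta$, $0<p<r$,*
$$\limsup_{\eta\to0}\ \limsup_{n\to\infty}\Pi_n(\hat\theta)\le1.$$

Parts 2 and 3 include independent noise, so no estimator can guarantee a smaller bound.

1.3. *The price of not knowing the noise.* Say that an estimator has *price at most* $\Gamma$ over a class of laws if, under independent noise, $\limsup_n\Pi_n\le\Gamma$ for every sparse sequence whose laws lie in the class and have finite $r$th moments.

THEOREM 1.3. *Let $\omega(x)\ge2/x$, so that $\mathcal F(\omega)$ contains the log-concave laws.*

1. *If $\alpha=\infty$, one estimator has price 1 over $\mathcal F(\omega)$ for all $r>0$.*
2. *If $r<\alpha<\infty$, some estimator has finite price, but none has price less than $\alpha/(\alpha-r)$.*
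3. *If $\alpha\le r$, no estimator has finite price.*

The union of all classes with $\alpha=\infty$ lies exactly on the boundary.

THEOREM 1.4. *Fix $r>0$ and integers $K_n\to\infty$ with $K_n=o(n)$, and let the noise be independent. For each $\varepsilon>0$ there is an estimator with $\limsup_n\Pi_n\le1+\varepsilon$ for every fixed rapidly varying $F$ and every sparse $(F,\Theta_n)$ with $k_n=o(K_n)$. No estimator has this property with $\varepsilon=0$.*

The positive statements use (1.4) with other levels and minor changes. The negative statements hold even if only fixed noise laws and $\ell^0$ balls are considered.

1.4. *Interpretation.* The FDR functional of [9] stops at the first level where the tail of the data exceeds a multiple of the null tail. Rule (1.4) replaces the null tail by the tail of the data one level lower.

The rule cannot stop much below $\tau_n$, because noise dominates there and its counts fall steeply. It can stop far above $\tau_n$, so $\hat t$ need not estimate $\tau_n$. In that event, however, the counts have halved at every step while the levels grew by factors close to 1. The discarded observations above $\tau_n$ then have average size $(1+o(1))\tau_n$. Signals that imitate a light tail therefore cost no more than the minimax risk already allows. Signals that imitate a Pareto tail cost an extra factor $\alpha/(\alpha-r)$, which explains Theorem 1.3.

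1.5. *Contents.* Section 2 proves the lower bounds in Theorem 1.1. Section 3 gives two pathwise properties of the stopping rule, and Section 4 converts them into a risk bound. Section 5 deduces the positive results and Section 6 the negative ones. Section 7 discusses false discoveries, extensions and earlier work.

1.6. *Notation.* We write $\mathcal E$ for expectation, $Y_i=\langle X_i\rangle$, $W_i=\langle Z_i\rangle$ and $V(s)=\#\{i:W_i>s\}$. Order statistics are decreasing. We often drop the index $n$, and we put

$$\Psi(t)=t^r\bar F(t),\qquad e(t)=\mathcal E[W_1^r;W_1>t],\qquad H=H_n(\tau)=k\tau^r=n\Psi(\tau).$$

Our estimators are scale equivariant, so in Sections 2–5 and 7.1 we take $m(F_n)=1$. Constants $C$ may change from line to line. For each $\lambda>1$ we have

$$(v+w)^r\le\lambda v^r+C_\lambda w^r,\qquad v,w\ge0. \tag{1.5}$$

**2. Asymptotics of the minimax risk.**

2.1. *Tail bounds.* Suppose $F$ is log-concave. Then $G(s)=P\{Z>s\}$ is log-concave, and $G(1)=G(-1)-2/3\le G(-1)/3$. The ratio $G(s+2)/G(s)$ is nonincreasing where it is defined. The same applies to $-Z$, so

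$$P\{\pm Z>s+2\}\le\tfrac13P\{\pm Z>s\},\qquad s\ge-1. \tag{2.1}$$

This gives (1.2) with $\omega(x)=2/x$.

LEMMA 2.1. *Let $F\in\mathcal F(\omega)$ with $\alpha>r$. The following bounds are uniform in $F$.*

(a) *For some $\delta>0$, $\Psi(y)\le C(x/y)^\delta\Psi(x)$ whenever $1\le x\le y$. Also $\mathcal E|Z|^r\le C$, and $e(y)\le C\Psi(y)$ for $y\ge1$.*

(b) *If $\alpha=\infty$ and $\lambda>1$, then $\Psi(y)\le o(1)\Psi(x)$ as $y\to\infty$, uniformly over $1\le x\le y/\lambda$.*

PROOF. Put $\alpha(x)=\log3/\log(1+\omega(x))$, which increases to $\alpha$. Iterating (1.2) gives

$$\bar F(y)\le3(x/y)^{\alpha(x)}\bar F(x),\qquad1\le x\le y. \tag{2.2}$$

Choose $\delta$ and $x_0$ with $\alpha(x_0)\ge r+\delta$. The first claim follows for $x\ge x_0$, and extends to $x\ge1$ at the cost of a factor $x_0^{r+\delta}$. The same bound holds for the tail of $|Z|$. Integrating gives the two moment bounds. For (b), (2.2) gives $\Psi(y)\le3\lambda^{r-\alpha(y/\lambda)}\Psi(y/\lambda)$, and $\Psi(y/\lambda)\le C\Psi(x)$ by (a). □

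Since $H_n(t)\le(t\vee1)^rH_n(1)$, sparsity implies $\tau\to\infty$. For $\alpha>r$, part (a) then gives $H=o(n)$ and $k=o(n)$.

2.2. *Proof of the lower bounds in Theorem 1.1.* As in [10], we hide spikes just below the threshold. Fix $\lambda>1$ and numbers $a_1,\dots,a_\nu\ge2\lambda^2$, with $\nu\le n/2$. Choose signs $\epsilon_l$ such that $P\{\epsilon_lZ>\lambda a_l\}\ge\bar F(\lambda a_l)/2$, taking $\epsilon_l=1$ in the one-sided problem. Let $I_1,\dots,I_\nu$ be uniformly random distinct positions. The random vector $\vartheta$ has an independent uniform value from $\epsilon_l[a_l/\lambda,a_l]$ at position $I_l$, and is zero elsewhere. We observe $X=\vartheta+Z$ with independent noise.

LEMMA 2.2. *For every data-dependent set $A\subset\{1,\dots,n\}$ and every $b>0$,*

$$P\{I_l\in A,\ |A|\le b\}\le P\Big\{|Z|>\frac{(\lambda-1)a_l}{\lambda^2}\Big\}+\frac{C_\lambda b}{n\bar F(\lambda a_l)}.$$

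PROOF. Write $a=a_l$ and suppose $\epsilon_l=1$; the other sign is symmetric. The density $f$ is nonincreasing on $[2,\infty)$. Indeed, its average on $[-1,1]$ is $1/3$, so a mode beyond 2 would put mass more than $1/3$ on $(1,\infty)$. Hence, on the interval $J=[a/\lambda^2,\lambda a]$,

$$f\ge\frac{P\{\lambda a<Z\le\lambda a(1+\omega(1))\}}{\lambda a\,\omega(1)}\ge\frac{\bar F(\lambda a)}{3\lambda a\,\omega(1)}.$$

The density of $X_{I_l}$ is at most $\lambda/((\lambda-1)a)$. Its ratio to $f$ on $J$ is therefore at most $C_\lambda/\bar F(\lambda a)$. The first term in the lemma bounds $P\{X_{I_l}\notin J\}$.

On $\{X_{I_l}\in J\}$, change measure to the model in which spike $l$ is set to zero. In that model, given the other spikes, $I_l$ is independent of $X$ and uniform on at least $n/2$ positions. The event in the lemma then has probability at most $2b/n$. □

Choose $\theta\in\Theta_n$ with $\sum(|\theta_i|\wedge\tau)^r\sim H$, and choose $M_n\to\infty$ with $M_n^rH_n(1)=o(H)$. Entries with $|\theta_i|\wedge\tau\le M_n$ contribute $o(H)$ to this sum. Label the other entries $1,\dots,\nu$; then $\nu\le H/M_n^r=o(n)$. For fixed $\zeta>1$ set

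$$a_l=(|\theta_l|\wedge\tau)/(\lambda\zeta).$$

The resulting $\vartheta$ always lies in $\Theta_n$.

Let $d$ be any estimator. For $0<\varepsilon<1/\lambda$, put $A_l=\{i:|d_i|>\varepsilon a_l\}$ and $b_l=2^{r+1}H/(\varepsilon a_l)^r$. Then

$$\|d-\vartheta\|_r^r\ge(\lambda^{-1}-\varepsilon)^r\sum_la_l^r\big(1-1\{I_l\in A_l,\ |A_l|\le b_l\}\big). \tag{2.3}$$

This is clear if the loss exceeds $H$. Otherwise $\|d\|_r^r\le2^{r+1}H$, so $|A_l|\le b_l$ for all $l$, and (2.3) follows coordinate by coordinate.

By Lemma 2.2, each indicator in (2.3) has mean at most

$$o(1)+C_{\lambda,\varepsilon}\Psi(\tau)/\Psi(\lambda a_l),\qquad\text{where }1\le\lambda a_l\le\tau/\zeta.$$

If $\alpha=\infty$, this is $o(1)$ uniformly in $l$, by Lemma 2.1(b). Thus $\liminf R_n^*/H\ge(\lambda^{-1}-\varepsilon)^r(\lambda\zeta)^{-r}$, which can be made arbitrarily close to 1. If only $\alpha>r$, take $\lambda=2$ and $\varepsilon=1/4$. By Lemma 2.1(a), a large constant $\zeta$ makes each mean at most $1/2$, and so $R_n^*\ge cH$. □

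2.3. *The standard balls.* Fix $F$ with $\bar F>0$. For the $\ell^0$ ball, $H_n(t)=kt^r$, and (1.3) is immediate. For the other balls put $x(t)=n\eta^p/t^p$. Then

$$\lfloor x(t)\rfloor\wedge n\le H_n(t)/t^r\le c\,x(t),$$

with $c=1$ for strong balls and $c=r/(r-p)$ for weak balls. On each bounded interval $[1,M]$ we eventually have $H_n(t)/t^r<n\bar F(t)$. At $t=\bar F^{-1}(1/n)$ we have $x(t)\ge1$, so this inequality fails. The smallest root $\tau\ge1$ of the equation in (1.3) therefore exists, tends to infinity, and has $k\ge1$ and $x(\tau)\ge1$. Finally, $H_n(1)/H\le2c\tau^{p-r}\to0$.

**3. The stopping rule.** We analyze a slightly more general rule. A *ladder* is a sequence $1\le g_1<g_2<\cdots$ tending to infinity, with $g_{j+1}/g_j\to\beta\in[1,\infty)$. Given a ladder, a fraction $q\in(0,1)$ and an integer cap $K\le n$, put $s_j=\hat\sigma g_j$ and

$$\hat\jmath=\min\{j:N(s_j)\le K,\ N(s_{j+1})\ge qN(s_j)\}. \tag{3.1}$$

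Define $\hat t$ and $\hat\theta$ as in (1.4). The index $\hat\jmath$ is finite almost surely, since $N(s_j)=0$ for large $j$. The noise law enters through numbers $\rho_j$ satisfying

$$\bar F_n(\sigma g_{j+1}-\tfrac15)\le\rho_j\,\bar F_n(\sigma g_j+\tfrac15)\qquad\text{for all }\sigma\ge\tfrac45\text{ and all }n. \tag{3.2}$$

3.1. *Fluctuations of the noise counts.* Dependence enters only through $D=D^++D^-$, where

$$D^\pm=\sup_s\Big(\big|\#\{i:\pm Z_i>s\}-nP\{\pm Z>s\}\big|-\tfrac1{10}nP\{\pm Z>s\}\Big)_+.$$

By definition,

$$0.9\,n\bar F(s)-D\le V(s)\le1.1\,n\bar F(s)+D,\qquad s>0, \tag{3.3}$$

and the analogous bounds hold for the $|Z_i|$.

LEMMA 3.1. *For independent noise, $\mathcal ED^2\le C$. In general, $\mathcal ED\le CL_n\log n$ for $n\ge2$. For a fixed stationary ergodic sequence, $\mathcal ED=o(n)$.*

PROOF. It suffices to treat $D^+$. Let $v(\mu)$ be the number of $Z_i$ above the level whose expected count is $\mu$. Put $\mu_l=1.04^l\wedge n$ for $l\ge0$, and

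$$\Delta=\max_l\big(|v(\mu_l)-\mu_l|-\mu_l/20\big)_+.$$

Since $v$ is monotone, $1.05\cdot1.04<1.1$ and $0.95/1.04>0.9$, we have $D^+\le2+\Delta$.

Under independence, $\mathcal E|v(\mu)-\mu|^6\le C\mu^3$ for $\mu\ge1$. The inequality $(z-a)_+^2\le z^6/a^4$ then gives $\mathcal E\Delta^2\le C\sum\mu_l^{-1}\le C$, the sum being over distinct $\mu_l$. In general, $(z-a)_+\le z^2/(4a)$ shows that each of the $O(\log n)$ terms in $\Delta$ has mean at most $5L_n$. The last claim follows from the Glivenko–Cantelli theorem for ergodic sequences and bounded convergence. □

3.2. *Stopping late is cheap.* The next lemma holds for arbitrary data. For $1\le\Lambda<1/q$ define

$$\kappa(\Lambda)=\frac{\Lambda^2(1-q)}{1-q\Lambda},\qquad\text{so that }\kappa(1)=1.$$

LEMMA 3.2. *Suppose $(g_{j+1}/g_j)^r\le\Lambda<1/q$ for $j\ge j_0$. If $u\ge s_{j_0}$ and $N(u)\le K$, then*

$$\sum_i(Y_i^r-u^r)1\{u<Y_i\le\hat t\}\le(\kappa(\Lambda)-1)\,u^rN(u).$$

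PROOF. Let $J$ be the first index with $s_J\ge u$. Then $J\ge j_0$ and $s_J^r\le\Lambda u^r$. For $J\le j<\hat\jmath$ the cap is satisfied, so $N(s_{j+1})<qN(s_j)$. Hence $N(s_j)\le q^{j-J}N(u)$ for $J\le j\le\hat\jmath$. The left side is at most

$$N(u)(s_J^r-u^r)+\sum_{j=J}^{\hat\jmath}N(s_j)(s_{j+1}^r-s_j^r)\le N(u)\Big[s_J^r\Big(1+\frac{\Lambda-1}{1-q\Lambda}\Big)-u^r\Big],$$

where the sum is empty if $\hat\jmath<J$. Now use $s_J^r\le\Lambda u^r$. □

3.3. *Stopping early requires signal or a large fluctuation.* Put

$$S=\{i:|\theta_i|>\tfrac15\},\qquad x=s_{\hat\jmath}+\tfrac15,\qquad y=\hat t-\tfrac15,\qquad N_S=\#\{i\in S:|\theta_i|+|Z_i|>x\}.$$

LEMMA 3.3. *If $|S|\le n/50$ and $D\le n/50$, then $4/5\le\hat\sigma\le2+\omega(1)$. If also $\rho_{\hat\jmath}\le2q/3$, then*

$$n\bar F(x)\le(12/q)(D+N_S).$$

PROOF. At least $0.3n-D-|S|\ge n/4$ indices outside $S$ have $|Z_i|>1$, and hence $|X_i|>4/5$. At most $1.1n/9+D+|S|<n/4$ indices have $|X_i|>2+\omega(1)$. This proves the first claim.

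Put $\mu=n\bar F(x)$, and assume $\mu>0$. By (3.2), $n\bar F(y)\le2q\mu/3$; in particular $y>x$. Since $|Y_i-W_i|\le1/5$ outside $S$, (3.3) gives

$$N(s_{\hat\jmath})\ge V(x)-N_S\ge0.9\mu-D-N_S,\qquad N(\hat t)\le V(y)+N_S\le\tfrac{11}{15}q\mu+D+N_S.$$

The stopping condition $N(\hat t)\ge qN(s_{\hat\jmath})$ now yields $q\mu/6\le2(D+N_S)$. □

**4. Asymptotic risk of self-calibrated thresholding.**

THEOREM 4.1. *Let $(F_n,\Theta_n)$ be sparse, with $F_n\in\mathcal F(\omega)$ and $\alpha>r$. Suppose that $q\beta^r<1$, that $D_n/k_n$ is uniformly integrable, and that one of the following holds:*

(A) *$K=n$, and $\rho_j\le2q/3$ for all $j$;*

(B) *$F_n=F$ is fixed, $\rho_j\to0$, $k_n=o(K_n)$ and $K_n=o(n)$.*

*Let $\mathcal R=\limsup_n\sup_{\Theta_n}\mathcal E\|\hat\theta-\theta\|_r^r/H$.*

1. *Under* (A), *$\mathcal R\le C(1+\limsup_n\mathcal ED_n/k_n)$, where $C$ depends only on $r$, $\omega$, $q$ and the ladder.*
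2. *If $\alpha=\infty$ and $\rho_j\to0$, then $\mathcal R\le\kappa(\beta^r)$.*

All estimates in the proof hold for large $n$, uniformly over $\theta\in\Theta_n$. Define

$$U=\sum_{i\in S}|Z_i|^r,\qquad T(\lambda)=\sum_iW_i^r1\{W_i>\lambda\tau\},\quad\lambda>1.$$

Sparsity gives $|S|\le5^rH_n(1)=o(H)=o(n)$. By Lemma 2.1,

$$\mathcal EU=o(H),\qquad\mathcal ET(\lambda)\le CH,\qquad\mathcal ET(\lambda)=o(H)\ \text{ if }\alpha=\infty. \tag{4.1}$$

The loss is at most $B+Q+U$, where

$$B=\sum_i|\theta_i|^r1\{Y_i\le\hat t\},\qquad Q=\sum_{i\notin S}|Z_i|^r1\{Y_i>\hat t\}.$$

These play the roles of the bias and variance proxies in [9].

4.1. *The bias term.* This part uses no assumption on dependence. Fix $\lambda>1$ and $\Lambda\in(\beta^r,1/q)$. Choose $j_0$ as in Lemma 3.2, and write $\kappa=\kappa(\Lambda)$. With $Y_{(n+1)}=0$, put

$$u=\max\{\lambda^2\tau,\ \hat\sigma g_{j_0},\ Y_{(K+1)}\}.$$

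An index $i\notin S$ with $Y_i>u$ has $W_i>\lambda\tau$ and $u\le2W_i$. Lemma 3.2 therefore gives

$$\sum_{i\in S}Y_i^r1\{Y_i\le\hat t\}\le\sum_{i\in S}Y_i^r1\{Y_i\le u\}+\kappa u^rN(u)\le\kappa\sum_{i\in S}(Y_i\wedge u)^r+2^r\kappa T(\lambda).$$

On $S$, apply (1.5) to $|\theta_i|\le Y_i+|Z_i|$ and to $Y_i\wedge u\le(|\theta_i|\wedge u)+|Z_i|$. Outside $S$ we have $|\theta_i|=|\theta_i|\wedge u$. Since $\sum_i(|\theta_i|\wedge u)^r\le(u/\tau)^rH$, we obtain

$$B\le\lambda^2\kappa\,(u/\tau)^rH+C_{\lambda,\Lambda}\,(U+T(\lambda)). \tag{4.2}$$

We claim that $\mathcal Eu^r\le(\lambda^{2r}+o(1))\tau^r$. At least $n/8$ indices outside $S$ have $|Z_i|\ge\hat\sigma-1/5$. Hence $(\hat\sigma-1/5)_+^r\le(8/n)\sum|Z_i|^r$, and $\mathcal E\hat\sigma^r\le C$. This proves the claim under (A).

Under (B), at most $C_\lambda k\le K/2$ indices have $|\theta_i|>(\lambda^2-\lambda)\tau$. So if $Y_{(K+1)}>\lambda^2\tau$, at least $K/2$ indices have $W_i\ge Y_{(K+1)}/\lambda>\lambda\tau$. Consequently

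$$\mathcal E[Y_{(K+1)}^r;\,Y_{(K+1)}>\lambda^2\tau]\le2\lambda^r\mathcal ET(\lambda)/K=O(k\tau^r/K)=o(\tau^r),$$

which proves the claim.

By (4.1) and (4.2), $\mathcal EB\le CH$. If $\alpha=\infty$, let $n\to\infty$, and then $\lambda\downarrow1$ and $\Lambda\downarrow\beta^r$. This gives

$$\mathcal EB\le(\kappa(\beta^r)+o(1))H. \tag{4.3}$$

4.2. *The variance term.* We first choose $c\in(0,1/50]$ such that $\rho_{\hat\jmath}\le2q/3$ on the event $\Omega=\{D\le cn\}$. Under (A), take $c=1/50$.

Under (B), choose $j_1$ with $\rho_j\le2q/3$ for $j>j_1$, and let $\pi=\bar F((2+\omega(1))g_{j_1}+1)$. This is positive, because $\bar F(\tau_n)>0$ and $\tau_n\to\infty$. Take $c=\min(1/50,\pi/2)$. On $\Omega$, the upper bound on $\hat\sigma$ gives $N(s_j)\ge0.9\pi n-cn-|S|>K$ for $j\le j_1$. Thus $\hat\jmath>j_1$.

Put $\Xi=H+U+D\tau^r$. We claim that on $\Omega$,

$$n\Psi(x)\le C\,\Xi,\qquad n\,e(y)\le C\rho_{\hat\jmath}\,\Xi. \tag{4.4}$$

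If $x>\tau$, the first bound follows from Lemma 2.1(a). If $x\le\tau$, it follows from Lemma 3.3, since

$$x^rN_S\le\sum_{i\in S}\big((|\theta_i|\wedge\tau)+|Z_i|\big)^r\le2^r(H+U).$$

For the second bound, note that $x\ge1$ and $y\le Cx$. Also $y\ge1$: either $\bar F(x)>0$ and $y>x$, or $x>\tau$ and $y>x-2/5$. Lemma 2.1(a) and (3.2) now give $e(y)\le C\Psi(y)\le C\rho_{\hat\jmath}\Psi(x)$.

On $\Omega$, every index counted in $Q$ has $|Z_i|=W_i>y$. By (3.3),

$$Q\le T(2)+\int_0^{2\tau}rs^{r-1}V(s\vee y)\,ds\le T(2)+1.1\,n\,e(y)+(2\tau)^rD.$$

Off $\Omega$, every index counted in $Q$ still has $|Z_i|\le W_i\vee\frac15$. There $Q\le T(2)+n(2\tau)^r$, with $n<D/c$. In both cases,

$$Q\le T(2)+C\,\Xi. \tag{4.5}$$

Together with (4.1) and Section 4.1, this proves part 1.

For part 2, fix $M$ and let $\Omega_M=\{\Xi\le MH\}$. On this event $D\le Mk=o(n)$, so $\Omega_M\subset\Omega$ for large $n$. By (4.4), $\Psi(x)\le CM\Psi(\tau)$ on $\Omega_M$, and Lemma 2.1(b) forces $x>\tau/2$. Since $\hat\sigma$ is bounded on $\Omega$, the index $\hat\jmath$ is large. There are therefore deterministic $\varepsilon_n>0$, tending to zero, with

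$$\rho_{\hat\jmath}\le\varepsilon_n\qquad\text{on }\Omega_M. \tag{4.6}$$

Let $y_n$ be the smallest number in $[1,\infty)$ with $n\,e(y_n)\le CM\varepsilon_nH$, where $C$ is the constant in (4.4). On $\Omega_M$ we have $y\ge y_n$. As $y_n$ is deterministic,

$$\mathcal E[Q;\Omega_M]\le n\,e(y_n)=o(H).$$

By (4.1) and (4.5), $\mathcal E[Q;\Omega_M^c]\le o(H)+C\,\mathcal E[\Xi;\Xi>MH]$. Now $\Xi/H=1+U/H+D/k$, where $U/H\to0$ in $L^1$ and $D/k$ is uniformly integrable. Letting $n\to\infty$ and then $M\to\infty$ gives $\mathcal EQ=o(H)$. With (4.3), this proves part 2. □

**5. Proofs of the positive results.** By Lemma 3.1 and $k_n\ge1$, the ratio $D_n/k_n$ is bounded in $L^2$ under independence. It tends to zero in $L^1$ if $L_n\log n=o(k_n)$. In either case it is uniformly integrable, and it remains to check (3.2).

5.1. *Proof of Theorem 1.2.* Here $g_j=j^2$, $\beta=1$, $q=1/2$ and $K=n$. The two arguments of $\bar F_n$ in (3.2) differ by $\sigma(2j+1)-2/5\ge(8j+2)/5$. By (2.1) we may take

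$$\rho_j=3^{-\lfloor(4j+1)/5\rfloor}.$$

These numbers tend to zero and are at most $1/3=2q/3$. Theorem 4.1 bounds the risk by $(1+o(1))H$, and Section 2.2 gives $R_n^*\ge(1-o(1))H$. This proves parts 1 and 2.

Suppose part 3 fails. Then there are $\varepsilon>0$ and $\eta_l\to0$ such that, for each $l$, $\Pi_n>1+\varepsilon$ for infinitely many $n$. For fixed $l$, choose $t>1$ with $\bar F(t)<\eta_l^p/(2t^p)$. For large $n$ the root $\tau$ of Section 2.3 is at most $t$, so $k\ge n\bar F(t)$. By Lemma 3.1 we can pick one of these values, $n_l>n_{l-1}$, so large that $\mathcal ED\le k/l$ and $n_l^{1/p}\eta_l\ge\bar F^{-1}(1/n_l)$. The preceding argument applies along $(n_l,\eta_l)$ and gives a contradiction. □

5.2. *Upper bounds in Theorems 1.1, 1.3 and 1.4.* Suppose $\alpha=\infty$. Take $q=1/2$, $K=n$ and $g_1=1$, and define recursively

$$w_j=\omega\big((4g_j+1)/5\big),\qquad l_j=\lceil w_j^{-1/2}\rceil,\qquad4g_{j+1}-1=(4g_j+1)(1+w_j)^{l_j}.$$

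Then $g_{j+1}\ge g_j+1/2$, so $w_j\to0$, $l_j\to\infty$ and $\beta=1$. For $\sigma\ge4/5$, the smaller argument in (3.2) is at least $(4g_j+1)/5$. The ratio of the two arguments is at least $(4g_{j+1}-1)/(4g_j+1)$. By (1.2) we may take $\rho_j=3^{-l_j}$, and Theorem 4.1 gives risk at most $(1+o(1))H$. The rule does not depend on $r$.

Suppose $r<\alpha<\infty$. Take $g_j=\beta^{j-1}$, $q=\beta^{-r}/2$ and $K=n$, with $\beta\ge2$. The ratio of the arguments in (3.2) is at least $\beta/2$, so Lemma 2.1(a) allows $\rho_j=C\beta^{-r-\delta}$. For large $\beta$ this is at most $2q/3$. Part 1 of Theorem 4.1 gives risk at most $CH$.

Together with Section 2.2, these two cases prove Theorem 1.1 and the positive statements of Theorem 1.3.

For Theorem 1.4, take $q=1/2$, the cap $K_n$, and $g_j=\beta^{j-1}$, with $\beta>1$ so close to 1 that $\beta^r<2$ and $\kappa(\beta^r)\le1+\varepsilon$. For each rapidly varying $F$, (2.2) allows $\rho_j\to0$. Apply Theorem 4.1 under (B). □

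**6. Proofs of the negative results.** An efficient estimator must keep signals somewhat above the threshold. It then also keeps a noise component that resembles them. We first prove this for one component, and then add infinitely many to obtain a single fixed law. The noise is independent throughout this section, and $t=\sqrt{2\log n}$.

6.1. *Turning signal into noise.*

LEMMA 6.1. *Let $F$ be $N(0,1)$, or a mixture giving positive weight to $N(0,1)$ and the rest to a density with bounded support. Suppose that, under $F$ and for each fixed $k$, an estimator $d$ satisfies*

$$\sup_{\|\theta\|_0\le k}\mathcal E\|d-\theta\|_r^r\le(\Gamma+o(1))kt^r. \tag{6.1}$$

*Let $0<v<1<c$. Let $h$ be a bounded positive density on $[0,c]$ whose $r$th moment conditional on $[v,c]$ is $A>\Gamma$, and let $P_t$ have density $h(x/t)/t$. Then there is $p\in(0,1)$ with the following property. For every $M$ there is a constant $B$ such that, when $\theta=0$ and the noise law is $F'=(1-B/n)F+(B/n)P_t$,*

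$$P\{\|d\|_r^r>Mt^r\}\ge2p\qquad\text{for all large }n.$$

PROOF. Let $P^-$ and $P^+$ be $P_t$ conditioned on $[0,vt]$ and on $[vt,ct]$. Put $b=B\int_v^ch$, and define

$$F''=(1-b/n)F+(b/n)P^+,\qquad F'''=(1-b/n)F+(b/n)(P^+*F).$$

We have $F'-F''=((B-b)/n)(P^--F)$. The density of $F$ on $[0,vt]$ is at least a constant times $n^{-v^2}$, so $\chi^2(F'\|F'')=O(n^{v^2-2})=o(1/n)$. By $L^1$-continuity of translation, $\|P^+*F-P^+\|_{TV}\to0$, so $\|F''-F'''\|_{TV}=o(1/n)$. The $n$-fold products of $F'$ and $F'''$ are therefore $o(1)$ apart in total variation.

The product of $F'''$ is the law of $X$ when the noise is $F$ and the $\theta_i$ are i.i.d. from $(1-b/n)\delta_0+(b/n)P^+$. It suffices to work in this model.

Choose $\lambda>1$ with $\lambda^4\Gamma<A$. By Chebyshev's inequality, with probability $1-O(1/b)$,

$$\|\theta\|_0\le\lambda b\qquad\text{and}\qquad\|\theta\|_r^r\ge\lambda^4\Gamma bt^r.$$

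Let $\gamma=(\lambda^4-\lambda^3)\Gamma/C_\lambda$, with $C_\lambda$ from (1.5). If also $\|d\|_r^r\le\gamma bt^r$, then (1.5) gives $\|d-\theta\|_r^r\ge\lambda^2\Gamma bt^r$. Comparing with (6.1) for $k=\lfloor\lambda b\rfloor$, we find

$$P\{\|d\|_r^r\le\gamma bt^r\}\le1/\lambda+O(1/b)+o(1).$$

Take $p=(1-1/\lambda)/3$. Then take $B$ so large that $\gamma b\ge M$ and the $O(1/b)$ term is less than $p$. □

6.2. *Construction of a fixed noise law.* We treat two cases together. Read $a/(a-r)_+$ as $\infty$ when $a\le r$.

- *Case I* (Theorem 1.3). The class is $\mathcal F(\omega)$, with $w=\omega(\infty)>0$, and $1\le\Gamma<\alpha/(\alpha-r)_+$. Choose $\alpha'>\alpha$ with $\alpha'/(\alpha'-r)_+>\Gamma$. Put $\alpha_l=\alpha'$ and $\zeta=\frac13-\max\{\frac19,(1+w)^{-\alpha'}\}>0$.
- *Case II* (Theorem 1.4). The class consists of all rapidly varying laws, and $\Gamma=1$. Put $\alpha_l=l+1$ and $\zeta=1$.

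Suppose that $\limsup\Pi_n(d)\le\Gamma$ on every $\ell^0$ ball with fixed $k$, for every fixed law in the class with $\bar F>0$ and a finite $r$th moment. We construct such a law for which $\Pi_n(d)$ is unbounded.

Let $h_l$ be proportional to $(x\vee v_l)^{-\alpha_l-1}$ on $[0,c_l]$. Its $r$th moment conditional on $[v_l,c_l]$ tends to $\alpha_l/(\alpha_l-r)_+$ as $v_l\uparrow1$ and $c_l\uparrow\infty$. Fix $v_l<1<c_l$ so that this moment exceeds $\Gamma$.

Start from $F_0=N(0,1)$ and put $m_0=m(F_0)$. Suppose $F_l$ has been constructed, lies in the class, and has the form in Lemma 6.1. Its far tails are multiples of Gaussian tails, so Theorem 1.1 gives $R_n^*\sim kt^r$, and (6.1) holds. Apply Lemma 6.1 to $h_l$. It provides $p_l$ and then, for $M_l=lc_l^r/p_l$, a constant $B_l$. For an integer $n_l$, write

$$t_l=\sqrt{2\log n_l},\qquad b_l=c_lt_l,\qquad\varepsilon_l=B_l/n_l,\qquad F_{l+1}=(1-\varepsilon_l)F_l+\varepsilon_lP_l,$$

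where $P_l$ has density $h_l(x/t_l)/t_l$. Let $G_l$ be the right tail of $F_l$. Choose $n_l$ larger than its predecessors, and so large that the conclusion of Lemma 6.1 holds together with the following:

(a) $\zeta_l:=\varepsilon_l/\big((1-\varepsilon_l)G_l(v_lt_l)\big)\le2^{-l-1}\zeta$;

(b) $n_l\,\mathcal E_{F_l}[|Z|^r;|Z|>b_l]\le1$;

(c) $b_l\ge1$ and $P_l([0,m_0])\le2/3$;

(d) $\varepsilon_lb_l^r\le2^{-l-1}$, and $\varepsilon_lb_l^r\le2^{-l-1}p_i/n_i$ for all $i<l$.

Condition (a) is possible because $v_l<1$, and (b) because $c_l>1$. The $F_l$ converge in total variation to a law $F_\infty$. All these laws are mixtures of $N(0,1)$ and the $P_i$, so their densities are unimodal at zero. By (d), $F_\infty$ has a finite $r$th moment.

*The laws stay in the class.* Their left tails are multiples of the Gaussian tail. For the right tails, let $s>0$ and $s'\ge\xi s$ with $\xi>1$. Then

$$\frac{G_{l+1}(s')}{G_{l+1}(s)}\le\max\Big\{\frac{G_l(s')}{G_l(s)},\ \xi^{-\alpha_l}\Big\}+\zeta_l. \tag{6.2}$$

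For $s\ge v_lt_l$, this holds because $P_l((s',\infty))\le\xi^{-\alpha_l}P_l((s,\infty))$. For $s<v_lt_l$, it holds because $\varepsilon_l\le\zeta_l(1-\varepsilon_l)G_l(s)$.

In Case I, take $s'=s+\max(2m_0,ws)$ and $\xi=1+w$. Log-concavity and $G_0(m_0)=G_0(0)/3$ give $G_0(s')\le G_0(s)/9$. By (6.2) and (a), $G_l(s')\le G_l(s)/3$ at every stage and in the limit. By (c), $m(F_l)\ge m_0$ for all $l\le\infty$. Since $\omega(x)\ge\max(2/x,w)$, condition (1.2) follows.

In Case II, each $F_l$ with $l<\infty$ is rapidly varying. Iterating (6.2) from stage $l$ gives

$$\limsup_{s\to\infty}G_\infty(\xi s)/G_\infty(s)\le\xi^{-\alpha_l}+\sum_{i\ge l}\zeta_i.$$

The right side tends to zero as $l\to\infty$, so $F_\infty$ is rapidly varying.

*The estimator fails under $F_\infty$.* Take $n=n_l$. By (c) and (d), $n\|F_\infty-F_{l+1}\|_{TV}\le p_l$. The risk of $d$ at $\theta=0$ under $F_\infty$ is therefore at least $p_lM_lt_l^r=lb_l^r$.

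On the other hand, $P_l$ is supported on $[0,b_l]$, so (b) and (d) give $n\,\mathcal E_{F_\infty}[|Z|^r;|Z|>b_l]\le2$. On $\{\|\theta\|_0\le1\}$, hard thresholding at $b_l$ then has risk at most

$$2+\mathcal E_{F_\infty}(b_l+|Z|)^r\le Cb_l^r.$$

Hence $\Pi_{n_l}(d)\ge l/C\to\infty$. This contradiction completes the proofs of Theorems 1.3 and 1.4. □

**7. Discussion.**

7.1. *False discoveries.* Rule (1.4) computes no $p$-values. Even so, the coordinates it keeps solve the multiple testing problem optimally to first order. Let FDR be the expected fraction of kept coordinates with $\theta_i=0$, taking $0/0=0$. Let FNR be the expected fraction of nonzero coordinates that are discarded.

PROPOSITION 7.1. *In part 1 of Theorem 1.2, let $\Theta_n=\{\|\theta\|_0\le k_n\}$, and fix $\lambda>1$.*

1. *The FDR of (1.4) tends to zero uniformly over $\Theta_n$.*
2. *Its FNR tends to zero uniformly over vectors with exactly $k_n$ nonzero entries, all of magnitude at least $\lambda^3\tau_n$.*
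3. *If $\lambda^3$ is replaced by $\lambda^{-3}$, every procedure has worst-case* FDR $+$ FNR $\ge1-o(1)$, *even when $F_n$ is known.*

PROOF. Let $n_0$, $V_0$ and $D_0$ be the analogues of $n$, $V$ and $D$ for the coordinates with $\theta_i=0$. Daniels' inequality [8] states that $V_0(s)\le Mn_0\bar F(s)$ for all $s>0$, with probability at least $1-1/M$. Intersect this event with $\Omega_M$ and $\{D_0\le M\}$. The intersection has probability at least $1-C/M$.

On it, put $\mu=n_0\bar F(s_{\hat\jmath})$. By (3.2) and (4.6), $V_0(\hat t)\le M\varepsilon_n\mu$. If there is any false discovery, then $\mu\ge1/(M\varepsilon_n)$, and so $N(\hat t)\ge(0.9\mu-M)/2\ge\mu/4$ for large $n$. The false discovery proportion is thus at most $4M\varepsilon_n$. This proves part 1.

For part 2, apply Lemma 3.2 on $\Omega$, with $u=\lambda\tau$. At most $(\kappa(\Lambda)-1)N(u)/(\lambda^r-1)$ discarded coordinates have $Y_i>\lambda^2\tau$. Here $\mathcal EN(u)\le2k$, and $\kappa(\Lambda)$ can be made arbitrarily close to 1. Each signal has $Y_i>\lambda^2\tau$ with probability $1-o(1)$, and $P(\Omega)\to1$.

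For part 3, use Lemma 2.2 with $\nu=k$, $a_l=\tau/\lambda^2$ and $b=Mk$. The expected number of true discoveries on $\{|A|\le Mk\}$ is $o(k)$. On the complement, the false discovery proportion is at least $1-1/M$. Let $M\to\infty$. □

7.2. *Generalizations and limitations.* With a cap, a single rule is exact well beyond log-concavity. Take $q=1/2$ and $g_j=\exp(j^{2/3})$. By (2.2), $\rho_j\to0$ for every fixed $F$ that satisfies (1.2) with $\omega(x)=O(1/\log x)$. Theorem 4.1 then gives asymptotic minimaxity for $k_n=o(K_n)$. This covers all Weibull, gamma and lognormal laws.

The condition $L_n\log n=o(k_n)$ cannot be weakened by a power of $n$. Let the noise be constant on blocks of length $L_n\approx n^b$ and independent $N(0,1)$ across blocks. Suppose an estimator has risk $O(n^a)$ at $\theta=0$, where $0<a<a'<b<1$. On some block, the event $\sum|d_i|^r>L_n$ then has probability $O(n^{a-1})$. By the Neyman–Pearson lemma, it still has probability $o(1)$ when that block is shifted by $\sqrt{2(1-a')\log n}$. The risk on $\{\|\theta\|_0\le L_n\}$ therefore exceeds $R_n^*$ by a factor of at least $((1-a')/(1-b))^{r/2}-o(1)$.

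Our results are first-order asymptotics. The levels $j^2\hat\sigma$ were chosen to cover every log-concave law with a short proof, and they are conservative at ordinary sample sizes. A fixed law with $\langle Z\rangle$ bounded admits no sparse sequence, so it is not covered. The exact price for $r<\alpha<\infty$ remains open.

7.3. *Relation to other work.* Exact adaptive minimaxity in Gaussian noise was proved for FDR thresholding in [2], for complexity penalties by Wu and Zhou [17], and for SLOPE by Su and Candès [16]. Jiang and Zhang [13] covered the range $1\le k\ll n$ with smooth FDR thresholds. Donoho and Jin [9] treated exponential data under squared error, in the iterated limit of part 3 of Theorem 1.2. We follow them in viewing the threshold as a functional of the empirical tail. They suggested that root-$n$ convergence of that tail would suffice for FDR thresholding under dependence; for our rule, ergodicity suffices. Averkamp and Houdré [4] studied thresholding for other specified noise laws. In all these results the form of the noise is known.

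The closest work on unknown noise is that of Comminges, Collier, Ndaoud and Tsybakov [7]. They find, up to constants, the worst-case rate over classes defined by a tail bound, using an estimator tuned to that bound. Theorem 1.2 instead attains the risk of the actual law, with its exact constant. To our knowledge, no earlier estimator was known to do this over a nonparametric class of noise laws. The exchange of signal for noise in Lemma 6.1 is a standard contamination argument; related arguments appear in [7] and [15].

In testing, Efron [11] and Jin and Cai [14] estimate the parameters of a Gaussian null. Roquain and Verzelen [15] determine when the oracle Benjamini–Hochberg rule can then be mimicked, which is a finer requirement than Proposition 7.1. Arias-Castro and Chen [3] reach the first-order testing boundary with the Barber–Candès rule [5], for a symmetric null and one-sided signals. Proposition 7.1 uses log-concavity in place of both assumptions. Finer boundaries for known noise are given in [1]. Finally, reading the weight of a tail from ratios of high order statistics is classical in extreme value theory [12], and (1.4) can be viewed as a stopping rule of that kind.
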